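\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ben}{ben}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}

\title{Large values of Kalm\'ar's function:\\
the size of the remainder and the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K(n)$ be the number of ordered factorizations of $n$ into factors
larger than $1$, let $M(x)=\max_{n\le x}K(n)$, and let $\rho=1.728\dots$
satisfy $\zeta(\rho)=2$. Del\'eglise, Hernane and Nicolas proved that
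$\rho\log x-\log M(x)\asymp(\log x)^{1/\rho}/\log\log x$.
We give a continuous function $\cM$, a max-min of an explicit function of
two real variables, such that
\[
M(x)=\cM(x)\left(1+O\left(\frac{(\log\log x)^7}{\log x}\right)\right).
\]
This remainder is best possible apart from the exponent $7$: no continuous
main term allows an exponent smaller than $2$.

The same bounds hold for the largest relative gaps between $K$-champion
numbers. We also show that the Riemann hypothesis is equivalent to an
explicit lower bound for $M(x)$ at all large $x$.

The proofs use the saddle point method, the Prouhet--Tarry--Escott problem,
and a correlation inequality for $K$.
\end{abstract}

\noindent{\bf Keywords:} Kalm\'ar's function, ordered factorizations,
champion numbers, benefit method, Riemann hypothesis.
\medskip

\noindent{\bf Mathematics Subject Classification:} 11A25, 11N37, 11N56, 11M26.

\section{Introduction}

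Write $\tau_r(n)$ for the number of $r$-tuples of positive integers with
product $n$. Kalm\'ar's function $K(n)$ counts the tuples of any length with
product $n$ in which no entry equals $1$. Expanding its Dirichlet series
$1/(2-\zeta(s))$ in powers of $\zeta(s)$ gives
\begin{equation}\label{Ktau}
K(n)=\frac12\sum_{r\ge0}2^{-r}\tau_r(n).
\end{equation}
Let $\rho=1.728647\dots$ be the real number greater than $1$ at which $\zeta$
takes the value $2$. Kalm\'ar \cite{Kal} showed that $\sum_{n\le x}K(n)$ is
asymptotic to a constant multiple of $x^\rho$. Our subject is
\[
M(x)=\max_{n\le x}K(n).
\]

Hille \cite{Hil} found that $\rho$ is also the exponent governing the large
values of $K$, and one has $K(n)\le n^\rho$ for every $n$ (cf.\ \cite{CLM}).
After work of Evans \cite{Eva} and of Klazar and Luca \cite{KL}, Del\'eglise,
Hernane and Nicolas (\cite{DHN}, Theorem 3) obtained, for large $x$,
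\begin{equation}\label{DHN}
\rho\log x-\log M(x)\asymp\frac{(\log x)^{1/\rho}}{\log\log x}.
\end{equation}
A recent account of the problem is in \cite{LL}, Section 3. We ask here how
closely a continuous function can approximate $M(x)$ itself. The answer is
that the best relative error is $1/\log x$, multiplied by a power of
$\log\log x$ whose exponent lies between $2$ and $7$.

An integer $N$ is a \emph{champion} if $K(n)<K(N)$ for all $n<N$. Since $K(n)$
depends only on the exponents of $n$, the exponents of $2,3,5,\dots$ in a
champion are non-increasing. It is proved in \cite{DHN}, Theorems 5 and 7, that
the exponent of $p$ in a champion $N$ is
$a\log N/(p^\rho-1)+O((\log N)^{0.79})$, with $a$ as defined below, and that the
number $Q(X)$ of champions up to $X$ is at least $(\log X)^{1.07}$ for large $X$.

Section 2 sharpens the estimate that Evans deduced from \eqref{Ktau}, and
proves a correlation inequality for $K$.

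Section 3 studies the maximum of $\tau_r(n)/n^s$. We use Ramanujan's superior
highly composite numbers \cite{Ram} and Nicolas's notion of benefit
\cite{Nic}. For $r$ of the size of $\log n$, the leading term of the maximal
order of $\log\tau_r(n)$ is due to Pollack \cite{Pol}. The main step of this
section is a construction that adjusts the size of an integer very accurately
at very small cost.

In Section 4, Theorem \ref{thmain} determines $M(x)$ with relative error
$O((\log\log x)^7/\log x)$.

In Section 5, Theorem \ref{thexp} describes the exponents of a champion, and
Theorem \ref{thgap} gives $Q(X)\gg(\log X)^2/(\log\log X)^7$. Theorem
\ref{thopt} shows that, for any continuous main term, the exponent $7$ of
Theorem \ref{thmain} cannot be replaced by a number smaller than $2$.

In Section 6, Theorem \ref{thRH} relates $M(x)$ to the zeros of $\zeta$. The
resulting criterion for the Riemann hypothesis is modelled on that of Massias,
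Nicolas and Robin \cite{MNR} for Landau's function.

\paragraph{Notation}
\begin{enumerate}
\item The letter $p$ denotes a prime, $v_p$ is the $p$-adic valuation, and
$\Omega(n)=\sum_pv_p(n)$. A sum or product over $p^j\mid n$ runs over the
$\Omega(n)$ pairs $(p,j)$ with $1\le j\le v_p(n)$.
\item We put $\ell(s)=\log(\zeta(s)/2)$ and $a=-1/\ell'(\rho)=1.10002\dots$
\item $L$ is a large real number, $\lambda=\log L$ and $y=(aL)^{1/\rho}$.
Whenever $x$ occurs, $L=\log x$.
\item $\{t\}$ is the fractional part of $t$. The letters $c$ and $C$ denote
positive absolute constants, which may change from one formula to another.
\end{enumerate}

\section{A sharper form of Evans's estimate}

\subsection{The function $h_n$}

\begin{definition}
For $n\ge1$ and real $u\ge0$, put $d_u(n)=\prod_{p^j\mid n}(1+u/j)$ and
\[
h_n(u)=\log d_u(n)-u\log2,\qquad
T_n(u)=\log2-\sum_{p^j\mid n}\frac{j}{(u+j)^2}.
\]
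\end{definition}

When $u$ is an integer, $d_u=\tau_{u+1}$. Thus \eqref{Ktau} becomes
\begin{equation}\label{Kh}
K(n)=\frac14\sum_{u=0}^\infty e^{h_n(u)}\qquad(n\ge2).
\end{equation}
Throughout this section $n\ge2$ and $\Omega=\Omega(n)$. Only finitely many
functions $h_n$ correspond to each value of $\Omega$, so we may assume
$\Omega$ large when proving estimates.

\begin{lem}\label{lemh}
The function $h_n$ is strictly concave, with its maximum at a point
$u_n\in(\Omega-1,3\Omega/2)$. For $u\asymp\Omega$,
\[
-h_n''(u)\asymp\Omega^{-1},\qquad h_n'''(u)\ll\Omega^{-2},\qquad
h_n^{(4)}(u)\ll\Omega^{-3}.
\]
Moreover $T_n(u_n)=-u_nh_n''(u_n)\asymp1$.
\end{lem}

\begin{proof}
List the pairs $(p,j)$ with $p^j\mid n$ by non-decreasing $j$. The $i$-th pair
has $1\le j\le i$, so
\begin{equation}\label{hprime}
\log\frac{u+\Omega+1}{u+1}<h_n'(u)+\log2=\sum_{p^j\mid n}\frac1{u+j}
\le\frac{\Omega}{u+1}.
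\end{equation}
Hence $h_n'(\Omega-1)>0>h_n'(3\Omega/2)$. Concavity and the bounds on the
derivatives follow by differentiating the sum. Finally
$T_n(u)=-uh_n''(u)-h_n'(u)$.
\end{proof}

\subsection{Approximation of $K(n)$}

Evans \cite{Eva} obtained a formula of the following type with remainder
$O(\Omega^{-\eta})$ for each $\eta<1/2$.

\begin{lem}\label{laplace}
We have
\[
\log K(n)=h_n(u_n)+\frac12\log\frac{\pi u_n}{8T_n(u_n)}+O(1/\Omega).
\]
\end{lem}

\begin{proof}
Put $V=-h_n''(u_n)$ and write $u=u_n+z$ in \eqref{Kh}. For
$|z|\le\Omega^{3/5}$, Taylor's formula gives
\[
e^{h_n(u)-h_n(u_n)}=e^{-Vz^2/2}\left(1+\frac{h_n'''(u_n)}6z^3
+O\left(\frac{z^4}{\Omega^3}+\frac{z^6}{\Omega^4}\right)\right).
\]
For larger $|z|$, concavity gives $h_n(u)-h_n(u_n)\le-c|z|\Omega^{-2/5}$. These
terms, like the Gaussian tails, contribute $O(e^{-c\Omega^{1/5}})$.

By Poisson summation, the sums of $e^{-Vz^2/2}$ and of $z^3e^{-Vz^2/2}$ over
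$z\in\mathbb Z-u_n$ are $\sqrt{2\pi/V}+O(e^{-c\Omega})$ and $O(e^{-c\Omega})$
respectively. The remainder terms sum to $O(\Omega^{-1/2})$. Therefore
$K(n)=\frac14\sqrt{2\pi/V}\,e^{h_n(u_n)}(1+O(1/\Omega))$, and
$V=T_n(u_n)/u_n$.
\end{proof}

\subsection{A correlation inequality}

\begin{lem}\label{correl}
If $g\ge2$ and $A,B$ are coprime positive integers, then
\[
\log\frac{K(gAB)K(g)}{K(gA)K(gB)}\ge c\,\frac{\Omega(A)\Omega(B)}{\Omega(gAB)}.
\]
\end{lem}

\begin{proof}
Let $U$ be a random integer equal to $u\ge0$ with probability
$e^{h_n(u)}/(4K(n))$. By Lemma \ref{laplace}, each of these probabilities is
$O(\Omega^{-1/2})$, so $\Var U\gg\Omega$. By \eqref{hprime},
$h_n'(u)<-1/6$ for $u\ge2\Omega$, so $\E U\ll\Omega$.

Let $p\ne p'$ be primes, $i=v_p(n)+1$ and $j=v_{p'}(n)+1$. Since
$d_u(np)=d_u(n)(1+u/i)$, and similarly for $p'$, formula \eqref{Kh} gives
\[
\frac{K(npp')K(n)}{K(np)K(np')}
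=\frac{\E\big((U+i)(U+j)\big)}{\E(U+i)\,\E(U+j)}
=1+\frac{\Var U}{(\E U+i)(\E U+j)}\ge1+\frac c{\Omega(n)}.
\]
Write $A=p_1p_2\cdots$ and $B=p_1'p_2'\cdots$ as products of primes. Apply the
inequality with $n=gp_1\cdots p_{k-1}p'_1\cdots p'_{l-1}$, $p=p_k$ and
$p'=p'_l$. The product over all $(k,l)$ telescopes and gives the lemma.
\end{proof}

\section{An optimization problem}

\subsection{The function $W$}

\begin{definition}\label{defW}
For $u>0$ and $s>1$, put $t_p=t_p(u,s)=u/(p^s-1)$ and
\[
W(u,s)=\sum_p\sum_{1\le j\le t_p}\log\frac{1+u/j}{p^s},\qquad
T(s)=\log\frac2{\zeta(s)}+\sum_p\frac1{p^s},
\]
\[
\Lambda(L;u,s)=sL-u\log2+W(u,s)+\frac12\log\frac{\pi u}{8T(s)}.
\]
Let $\cR_L$ be the rectangle $L\le u\le5L/4$, \ $3/2\le s\le19/10$.
\end{definition}

These functions are continuous, and
$T(s)\ge\log2-\sum_p\frac1{2p(p-1)}\ge\log 2-\frac12>0$. On $\cR_L$ we have
$t_p\le u$, and Chebyshev's estimate gives
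\begin{equation}\label{cheb}
\sum_p\min(1,t_p)\log p\ll u^{1/s}.
\end{equation}
Since $p^s=1+u/t_p$,
\begin{equation}\label{term}
\log\frac{1+u/j}{p^s}=\int_j^{t_p}\frac{u\,dv}{v(u+v)}.
\end{equation}
Summing over $j$ and $p$, and writing $\lfloor v\rfloor=v-\{v\}$, we get
\begin{equation}\label{Wint}
W(u,s)=u\log\zeta(s)-\sum_p\int_0^{t_p}\frac{u\{v\}}{v(u+v)}\,dv
\le u\log\zeta(s).
\end{equation}

By \eqref{term}, $W(u,s)$ is the maximum of $\log(d_u(n)/n^s)$ over all $n$, and
it is attained at $N_{u,s}=\prod_pp^{\lfloor t_p\rfloor}$. The \emph{benefit}
of $n$ with respect to $(u,s)$ is
\begin{equation}\label{defben}
\ben(n)=W(u,s)-\log\frac{d_u(n)}{n^s}=\sum_{(p,j)\in\cD(n)}\beta(p,j).
\end{equation}
Here $\beta(p,j)$ is the absolute value of \eqref{term}, and $\cD(n)$ is the set
of pairs for which $p^j$ divides exactly one of $n$ and $N_{u,s}$. For
$(u,s)\in\cR_L$ and $j\le2L$,
\begin{equation}\label{beta}
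\frac{|j-t_p|}{\max(j,t_p)}\ll\beta(p,j)\le\frac{|j-t_p|}{\min(j,t_p)}.
\end{equation}

\subsection{Comparison of $\log K(n)$ with $\Lambda$}

\begin{lem}\label{compare}
Let $(u,s)\in\cR_L$ and $L/4\le\Omega(n)\le2L$. Then
\begin{equation}\label{complow}
\log K(n)\ge\Lambda(\log n;u,s)-\tfrac32\ben(n)-C/L.
\end{equation}
If moreover $u=u_n$, then
\begin{equation}\label{compup}
\log K(n)\le\Lambda(\log n;u,s)-\tfrac12\ben(n)+C/L.
\end{equation}
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{TT}
T_n(u)-T(s)\ll1/L+\sqrt{\ben(n)/L}.
\end{equation}
The function $v/(u+v)^2$ increases on $[0,u]$, so
\[
\sum_{j\le t_p}\frac j{(u+j)^2}
=\int_0^{t_p}\frac{v\,dv}{(u+v)^2}+O\Big(\frac{t_p}{u^2}\Big)
=-\log(1-p^{-s})-p^{-s}+O\Big(\frac{t_p}{u^2}\Big).
\]
Hence $T_{N_{u,s}}(u)=T(s)+O(1/L)$. Also
$|T_n(u)-T_{N_{u,s}}(u)|\le u^{-2}\sum_{\cD(n)}j$.

Let $H\ge1$. For each $p$, at most $2H+1$ pairs of $\cD(n)$ satisfy
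$|j-t_p|\le H$, and they have $j\le v_p(n)+t_p$. Together they contribute
$O(HL)$ to $\sum_{\cD(n)}j$. Every other pair of $\cD(n)$ has $j\le 2L$ and
$\beta(p,j)\gg H/L$, so these pairs contribute $O(L^2\ben(n)/H)$. The choice
$H=1+\sqrt{L\ben(n)}$ proves \eqref{TT}.

Now put $D=h_n(u_n)-h_n(u)$. By Lemma \ref{lemh}, $D\gg(u-u_n)^2/L$. Between $u$
and $u_n$ we have $T_n'\ll1/L$. Thus $\log(u_n/u)$ and $T_n(u_n)-T_n(u)$ are
both $O(\sqrt{D/L})$. Since $T_n(u_n)\gg1$ and $T(s)\gg1$, Lemma
\ref{laplace}, \eqref{defben} and \eqref{TT} give
\[
\log K(n)=\Lambda(\log n;u,s)-\ben(n)+D
+O\left(\frac1L+\sqrt{\frac{\ben(n)+D}L}\right).
\]
The remainder is at most $\frac12(\ben(n)+D)+C/L$ in absolute value. Both
assertions follow, because $D\ge0$, and $D=0$ when $u=u_n$.
\end{proof}

\subsection{Rational numbers with a prescribed logarithm}

We need to change $\log n$ by a given amount while altering only the exponents
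of very small primes. Related questions on divisors of factorials are treated
by Berend and Harmse \cite{BH}, and an adjustment by finite differences and
successive roundings appears in \cite{ZL}, Lemma 2.4. We use instead the
classical pigeonhole solution of the Prouhet--Tarry--Escott problem. The third
step of the next proof is in the spirit of Borwein, Erd\'elyi and K\'os
\cite{BEK}.

\begin{lem}\label{PTE}
There is $\delta_0\in(0,1)$ with the following property. Let
$0<\delta\le\delta_0$ and $k=\lceil3\log(1/\delta)\rceil$. Then there are an
integer $X\ll k^2(\log k)^3$ and a quotient $q$ of two divisors of $X!$ such
that $\delta/2\le\log q\le\delta$.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $H=\lceil4k^2\log k\rceil$. As $S$ runs through the subsets
of $\{0,\dots,H-1\}$, the vector $(\sum_{j\in S}j^i)_{0\le i<k}$ takes at most
$H^{k^2}<2^H$ values. Hence there are $c_0,\dots,c_{H-1}\in\{0,\pm1\}$, not all
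zero, with
\[
\sum_jc_jj^i=0\qquad(0\le i<k).
\]
These conditions are invariant under a translation of $j$, so we may assume
$c_0\ne0$. For $t>0$ put
\[
g(t)=\sum_jc_j\log(t+j)=\sum_jc_j\log(1+j/t).
\]
For $t\ge2H$, expansion in powers of $1/t$ gives
$|g(t)|\le H2^{-k}\le H\delta^2<\delta$. On the other hand $|g(t)|\to\infty$ as
$t\to0$. So there is $t_1\in(0,2H)$ with $|g(t_1)|=\delta$ and
$|g(t)|\le\delta$ for all $t\ge t_1$.

\emph{Step 2.} Let $t\ge t_1$, and let $P$ be the Taylor polynomial of $g$ of
order $k$ at $3t/2$. On $[t,2t]$ we have $|g-P|\le H3^{-k}$ and
$|g'-P'|\le H3^{-k}/t$. Markov's inequality on this interval reads
$\max|P'|\le(2k^2/t)\max|P|$. It follows that
\begin{equation}\label{markov}
|tg'(t)|\le3k^2\delta\qquad(t\ge t_1).
\end{equation}
In particular,
\begin{equation}\label{plateau}
\delta/2\le|g(t)|\le\delta\qquad\text{for }\ t_1\le t\le t_1+\frac{t_1}{6k^2}.
\end{equation}

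\emph{Step 3.} We show that $t_1\gg(k/\log k)^2$. Substituting $t=z^2-1$ in
$tg'(t)$ gives the function
\[
G(z)=c_0+\sum_{j\ge1}c_j\left(1-\frac j{z^2+j-1}\right).
\]
For $\Re z>1/2$ we have
$|z^2+j-1|=|z+i\sqrt{j-1}|\,|z-i\sqrt{j-1}|>1/4$. So $G$ is holomorphic in this
half-plane, with $|G|\le2H^2$ and $|G(1)|=1$. By \eqref{markov},
$|G|\le3k^2\delta$ on $[R,\infty)$, where $R=\sqrt{t_1+1}$.

The map $z\mapsto1-1/z$ sends the half-plane to the unit disc, the point $1$ to
$0$, and $[R,\infty)$ to the slit $[r,1)$, where $r=1-1/R$. In the slit disc,
the harmonic measure of the slit at $0$ is
$\frac2\pi\arcsin\frac{1-r}{1+r}\ge\frac1{\pi R}$. The two-constants theorem
(cf.\ \cite{Nev}, Chapters III and IV) therefore gives
\[
0=\log|G(1)|\le\frac{\log(3k^2\delta)}{\pi R}+\log(2H^2).
\]
Thus $R\gg k/\log k$, as claimed.

\emph{Step 4.} Put $B=\lceil6k^2/t_1\rceil\ll(\log k)^2$ and
$A=\lceil Bt_1\rceil$. Then $t=A/B$ satisfies \eqref{plateau}. Since
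$\sum c_j=0$, we have $g(A/B)=\sum_jc_j\log(A+jB)$. The numbers $A+jB$ are
distinct positive integers not exceeding $X=A+HB\ll k^2(\log k)^3$. So
$q=\exp|g(A/B)|$ has the required properties.
\end{proof}

\begin{lem}\label{adjust}
For $0\le z\le2\lambda$ there is a positive rational $q$ such that
\[
z-\frac1L\le\log q\le z\qquad\text{and}\qquad
\|q\|^2:=\sum_pv_p(q)^2p^{19/10}\ll\lambda^7.
\]
\end{lem}

\begin{proof}
Let $q_0=2$. For $1\le i\le m=\lceil2\lambda\rceil$, let $q_i$ be given by Lemma
\ref{PTE} with $\delta=2^{-i}\delta_0$. The numbers $w_i=\log q_i$ satisfy
$w_{i-1}\ll w_i$ and $w_m\le1/(2L)$. Since $v_p(X!)\le X/(p-1)$, a quotient of
two divisors of $X!$ has squared norm $O(X^{29/10})$. Hence
$\|q_i\|^2\ll\lambda^6$.

Start from $z_0=z-1/(2L)$. For $i=0,\dots,m$ in turn, round $z_i/w_i$ up or down
at random to an integer $n_i$, in such a way that the conditional mean of $n_i$
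is $z_i/w_i$. Then put $z_{i+1}=z_i-n_iw_i$. We have $|z_{i+1}|\le w_i$, so
$q=\prod_iq_i^{n_i}$ always satisfies the first requirement. Moreover
$n_0\ll\lambda$, and $n_i\ll1$ for $i\ge1$.

Conditionally on $n_0,\dots,n_{j-2}$, the variable $z_j$ has mean zero, and so
has $n_j$. Thus $\E(n_in_j)=0$ when $j\ge i+2$. As $\|\cdot\|$ is a Euclidean
norm on the vectors of exponents,
\[
\E\|q\|^2\le3\sum_{i=0}^m\E(n_i^2)\,\|q_i\|^2\ll\lambda^7.
\]
Some outcome therefore satisfies the second requirement.
\end{proof}

\section{Large values of the function $K$}

\begin{theorem}\label{thmain}
With $W$ and $T$ as in Definition \ref{defW}, define the continuous function
\[
\cM(x)=\max_{\log x\le u\le\frac54\log x}\ \
\min_{\frac32\le s\le\frac{19}{10}}\
\sqrt{\frac{\pi u}{8T(s)}}\;\frac{x^s\,e^{W(u,s)}}{2^u}.
\]
For all sufficiently large $x$,
\begin{align}
M(x)&\le\cM(x)\left(1+\frac C{\log x}\right),\label{mainup}\\
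M(x)&\ge\cM(x)\left(1-C\,\frac{(\log\log x)^7}{\log x}\right).\label{mainlow}
\end{align}
\end{theorem}

Observe that $\log\cM(x)=\max_u\min_s\Lambda(L;u,s)$, where $(u,s)$ runs through
$\cR_L$.

\paragraph{Proof of \eqref{mainup}}
Let $N$ be the largest champion not exceeding $x$, so that $K(N)=M(x)$. By Lemma
\ref{laplace}, \eqref{defben} and \eqref{Wint}, every $s>1$ satisfies
\[
\log M(x)\le sL+u_N\ell(s)+O(\lambda).
\]
Fix a small $\varepsilon>0$, and recall that
$\ell(\rho+\theta)=-\theta/a+O(\theta^2)$. If $u_N\ge(a+\varepsilon)L$, take
$s=\rho+\theta$. If $u_N\le(a-\varepsilon)L$, take $s=\rho-\theta$. In both
cases
\[
\log M(x)\le\big(\rho-\varepsilon\theta/a+O(\theta^2)\big)L+O(\lambda),
\]
which contradicts \eqref{DHN} for small fixed $\theta>0$ and large $x$. Hence
\begin{equation}\label{uN}
u_N\sim aL.
\end{equation}
In particular $L\le u_N\le5L/4$, and $L/4\le\Omega(N)\le2L$ by Lemma
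\ref{lemh}. So \eqref{compup} gives, for every $s\in[3/2,19/10]$,
\begin{equation}\label{upper}
\log M(x)\le\Lambda(L;u_N,s)-\tfrac12\ben(N)+C/L,
\end{equation}
the benefit being taken with respect to $(u_N,s)$. Discarding the benefit and
minimizing over $s$ proves \eqref{mainup}.

\paragraph{Proof of \eqref{mainlow}}
It suffices to apply the next lemma to the value of $u$ at which the maximum
defining $\cM(x)$ is attained.

\begin{lem}\label{construct}
For every $u\in[L,5L/4]$ there is $s\in[3/2,19/10]$ such that
\[
\log M(x)\ge\Lambda(L;u,s)-C\lambda^7/L\qquad\text{and}\qquad
L=-u\ell'(s)+O(u^{1/s}).
\]
\end{lem}

\begin{proof}
We have $\sum_pt_p\log p=-u\ell'(s)$, so
$\log N_{u,s}=-u\ell'(s)+O(u^{2/3})$ by \eqref{cheb}. As
$-\ell'(3/2)=1.50\dots$ and $-\ell'(19/10)=0.66\dots$, it follows that
\[
N_{u,19/10}<x<N_{u,3/2}.
\]
Arrange the pairs $(p,j)$ with $p^j\mid N_{u,3/2}$ by non-increasing values of
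$s(p,j)=\log(1+u/j)/\log p$. Multiply their primes together in this order, and
stop just before the first pair $(p_0,j_0)$ that would take the product above
$x$. Call the product $n_0$, and put $s=s(p_0,j_0)\in[3/2,19/10]$.

With respect to $(u,s)$, every pair with $j<t_p$ has been used, and no pair with
$j>t_p$. Therefore
\[
\ben(n_0)=0,\qquad t_p-1\le v_p(n_0)\le t_p,\qquad
0\le\log\frac x{n_0}<\log p_0\le2\lambda.
\]
Together with \eqref{cheb}, this proves the second assertion.

Apply Lemma \ref{adjust} with $z=\log(x/n_0)$, and put $n=n_0q$ and
$e_p=v_p(q)$. If $e_p\ne0$, then $e_p^2p^s\ll\lambda^7$. So $t_p\gg L/\lambda^7$,
which is much larger than $|e_p|$. Thus $n$ is an integer, and
\[
L-1/L\le\log n\le L,\qquad L/4\le v_2(n)\le\Omega(n)\le2L.
\]
Only the primes with $e_p\ne0$ contribute to $\ben(n)$. Each of them gives at
most $|e_p|+1$ pairs of $\cD(n)$, all with $|j-t_p|\le|e_p|+1$. By \eqref{beta},
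\[
\ben(n)\ll\sum_p\frac{e_p^2}{t_p}\le\frac{\|q\|^2}{u}\ll\frac{\lambda^7}L.
\]
Since $M(x)\ge K(n)$, the first assertion follows from \eqref{complow}. This
also completes the proof of Theorem \ref{thmain}.
\end{proof}

\section{Properties of the champions}

\subsection{The exponents}

\begin{theorem}\label{thexp}
Let $N$ be a large champion, $L=\log N$ and $u=u_N$. Then $u=aL+O(y)$, and there
is $s=\rho+O(y/L)$ such that, for every prime $p$,
\begin{equation}\label{exponents}
\left\lfloor\frac{u-C\lambda^7}{p^s-1}\right\rfloor\le v_p(N)\le
\left\lfloor\frac{u+C\lambda^7}{p^s-1}\right\rfloor.
\end{equation}
\end{theorem}

\begin{proof}
Take $x=N$, and let $s$ minimize $\Lambda(L;u,s)$ on $[3/2,19/10]$. Then
$\Lambda(L;u,s)\le\log\cM(x)$, so \eqref{upper} and \eqref{mainlow} give
$\ben(N)\ll\lambda^7/L$. By \eqref{beta}, every pair of $\cD(N)$ satisfies
$|j-t_p|\ll t_p\lambda^7/L$, that is, $|j(p^s-1)-u|<C\lambda^7$. This proves
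\eqref{exponents}.

From \eqref{exponents} and \eqref{cheb} we get
$\sum_p|v_p(N)-t_p|\log p\ll u^{1/s}$. The equation $h_N'(u)=0$ then yields
\[
\log2=\sum_p\log\left(1+\frac{v_p(N)}u\right)+O(1/u)
=\log\zeta(s)+O(u^{1/s-1}).
\]
Hence $s-\rho\ll u^{1/s-1}\le u^{-1/3}$. It follows that $u^{1/s}\asymp y$, and
so $s-\rho\ll y/L$. Finally,
$L=\sum_pv_p(N)\log p=-u\ell'(s)+O(y)=u/a+O(y)$.
\end{proof}

\subsection{Consecutive champions and the function $Q(X)$}

We write $N^-$ and $N^+$ for the champions preceding and following a champion
$N$.

\begin{theorem}\label{thgap}
For every large champion $N$, both $\log(K(N)/K(N^-))$ and $\log(N^+/N)$ are
$O((\log\log N)^7/\log N)$. Consequently
\[
Q(X)\gg\frac{(\log X)^2}{(\log\log X)^7}.
\]
\end{theorem}

\begin{proof}
The first quantity is the jump of $\log M$ at $N$. Its bound follows from
Theorem \ref{thmain} and the continuity of $\cM$.

Let $L=\log N$ and $L'=L+C'\lambda^7/L$, where $C'$ is a large constant. By
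\eqref{uN}, $u_N\in[L',5L'/4]$. Lemma \ref{construct} and \eqref{upper} give,
for some $s\in[3/2,19/10]$,
\[
\log M(e^{L'})\ge\Lambda(L';u_N,s)-O(\lambda^7/L)
\ge\log K(N)+\big(\tfrac32C'-O(1)\big)\lambda^7/L>\log K(N).
\]
Thus $N^+\le e^{L'}$. The bound for $Q(X)$ follows by counting the champions
between $\sqrt X$ and $X$.
\end{proof}

\subsection{Optimality of the remainder}

\begin{theorem}\label{thopt}
For every large $L$ there is a champion $N$ with $L/2\le\log N\le3L$ such that
\begin{equation}\label{jump}
\min\left(\log\frac{K(N)}{K(N^-)},\ \log\frac{N^+}N\right)
\gg\frac1L\left(\frac{\lambda}{\log\lambda}\right)^2.
\end{equation}
Consequently, for every continuous function $\Phi>0$, there are arbitrarily
large $x$ with
\begin{equation}\label{nocont}
\left|\log\frac{M(x)}{\Phi(x)}\right|\ge
\frac c{\log x}\left(\frac{\log\log x}{\log\log\log x}\right)^2.
\end{equation}
\end{theorem}

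We construct a family of champions that divide one another, as the superior
highly composite numbers do. The divisibility comes from Lemma \ref{correl}
through the standard monotonicity argument for supermodular functions (cf.\
Topkis \cite{Top}).

\paragraph{A family of champions}
Let $\eta=1/(L\lambda^3)$. For $z\in[L,2L]$ put
\[
\phi_z(t)=\rho t+\eta(t-z)^2,\qquad F_z(n)=\log K(n)-\phi_z(\log n).
\]
Since $K(n)\le n^\rho$, we have $F_z(n)\le-\eta(\log n-z)^2$, and $F_z$ has a
maximum on the positive integers. As $\phi_z$ is strictly increasing on
$[0,\infty)$, every maximizer is a champion.

By \eqref{DHN} there is $m\le e^z$ with $\log K(m)\ge\rho z-O(y)$. Then
$z-\log m\ll y$, so $F_z(m)\ge-O(y)$. Every maximizer $n$ therefore satisfies
\[
\log n=z+O(\sqrt{y/\eta})=z+o(L).
\]

Let $\cC$ be the set of champions $n$ with $L/2\le\log n\le3L$. Its elements are
even, and their prime factors are $O(L)$ by Chebyshev's estimate. For
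$n,n'\in\cC$, write $n=gA$ and $n'=gB$ with $g=\gcd(n,n')\ge2$. We have
$\log A\ll\lambda\,\Omega(A)$ and $\log B\ll\lambda\,\Omega(B)$. So Lemma
\ref{correl} gives
\begin{equation}\label{super}
\begin{split}
F_z(gAB)+F_z(g)-F_z(n)-F_z(n')
&\ge\frac cL\,\Omega(A)\Omega(B)-2\eta\log A\log B\\
&\ge\frac c{2L}\,\Omega(A)\Omega(B).
\end{split}
\end{equation}

\paragraph{Divisibility}
Say that $n\in\cC$ is \emph{$z$-good} if $F_z(n)\ge\max F_z-\lambda^2/L$. We
claim that
\begin{equation}\label{divides}
\text{if $n$ is $z$-good, $n'$ is $z'$-good and $z'\ge z+\lambda^6$,
then $n\mid n'$.}
\end{equation}
Indeed, $F_{z'}(m)-F_z(m)-2\eta(z'-z)\log m$ does not depend on $m$. Hence, by
\eqref{super},
\begin{align*}
\frac{\lambda^2}L\ge F_{z'}(gAB)-F_{z'}(n')
&=F_z(gAB)-F_z(n')+2\eta(z'-z)\log A\\
&\ge F_z(n)-F_z(g)+\frac{2\lambda^3}L\log A
\ge-\frac{\lambda^2}L+\frac{2\lambda^3}L\log A.
\end{align*}
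Thus $\log A\le1/\lambda$, which forces $A=1$.

\paragraph{Choice of $N$}
For $0\le i\le I=\lfloor L/\lambda^6\rfloor$, let $z_i=L+i\lambda^6$ and choose
a maximizer $G_i$ of $F_{z_i}$. By \eqref{divides},
$G_0\mid G_1\mid\dots\mid G_I$. Theorem \ref{thexp} gives
$v_p(G_I)\ll Lp^{-3/2}$, so
\[
\sum_{p>\lambda^{13}}v_p(G_I)\ll L\lambda^{-13/2}=o(I).
\]
Hence there is $i$, with $0<i<I$, such that $G_{i+1}/G_{i-1}$ has no prime
factor larger than $\lambda^{13}$. We take $N=G_i$ and $z=z_i$.

\paragraph{Proof of \eqref{jump}}
Let $N'$ be $N^-$ or $N^+$. By Theorem \ref{thgap},
$|\log(N'/N)|\ll\lambda^7/L$, and in particular $N'\in\cC$. We show that
\begin{equation}\label{deficit}
F_z(N)-F_z(N')\gg\frac1L\left(\frac\lambda{\log\lambda}\right)^2.
\end{equation}
This is clear if $N'$ is not $z$-good. Otherwise, by \eqref{divides}, both $N$
and $N'$ are multiples of $G_{i-1}$ and divisors of $G_{i+1}$. Write $N=gA$ and
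$N'=gB$ as above. Then $AB$ divides $G_{i+1}/G_{i-1}$, so its prime factors are
at most $\lambda^{13}$. Since $0<|\log(A/B)|\ll\lambda^7/L$, both $A$ and $B$
are $\gg L/\lambda^7$. It follows that
\[
\Omega(A)\gg\lambda/\log\lambda,\qquad\Omega(B)\gg\lambda/\log\lambda.
\]
As $F_z(g)\le F_z(N)$ and $F_z(gAB)\le F_z(N)$, inequality \eqref{super} now
gives \eqref{deficit}.

Finally $0<\phi_z'<2$ on $[0,3L]$, so
\[
F_z(N)-F_z(N^-)\le\log\frac{K(N)}{K(N^-)},\qquad
F_z(N)-F_z(N^+)\le2\log\frac{N^+}N.
\]
This proves \eqref{jump}.

\paragraph{Proof of \eqref{nocont}}
The function $\log(M/\Phi)$ jumps by $\log(K(N)/K(N^-))$ at $N$. So
\eqref{nocont} holds either at $x=N$ or at points just to the left of $N$.
\hfill$\Box$

\section{Large values and the zeros of $\zeta$}

\subsection{Evaluation of the main term}

The variables $u$ and $s$ can be eliminated at the price of a larger remainder.
In this section $t_p$ stands for $t_p(aL,\rho)=aL/(p^\rho-1)$. Put
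\[
f(t)=\int_0^t\{v\}\,\frac{dv}v,\quad S_0=\sum_pf(t_p),\quad
S_1=\sum_p\{t_p\},\quad S_2=\sum_p\{t_p\}\log p,
\]
and $b=a\ell''(\rho)/2>0$. By \eqref{cheb}, $S_1$ and $S_2$ are $O(y)$.

\begin{lem}\label{explicit}
We have
\[
\log M(x)=\rho L-S_0-\frac{S_1(S_2-bS_1)}L+\frac12\log\frac{\pi aL}{4T(\rho)}
+O(L^{-1/20}).
\]
\end{lem}

\begin{proof}
Let $\varepsilon=y/L$. Consider $u=aL+\xi$ and $s=\rho+\sigma$ with $\xi\ll y$
and $\sigma\ll\varepsilon$, and write $t_p'=t_p(u,s)$. We have
\[
\frac u{v(u+v)}=\frac1v-\frac1{u+v},\qquad
\int_0^t\frac{\{v\}\,dv}{u+v}=\frac12\log\Big(1+\frac tu\Big)
+O\Big(\frac{\min(1,t)}u\Big).
\]
So \eqref{Wint} and \eqref{cheb} give
\begin{equation}\label{Lam1}
\Lambda(L;u,s)=sL+u\ell(s)-\sum_pf(t'_p)+\frac12\log\frac{\pi aL}{4T(\rho)}
+O(\varepsilon).
\end{equation}
By Taylor's formula,
\begin{equation}\label{Lam2}
sL+u\ell(s)=\rho L-\xi\sigma/a+bL\sigma^2+O(L\varepsilon^3),
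\end{equation}
and $L\varepsilon^3\ll L^{-1/4}$. We next prove that
\begin{equation}\label{Lam3}
\sum_pf(t_p')=S_0+\frac{\xi S_1}{aL}-\sigma S_2+O(L^{-1/20}).
\end{equation}

The primes $p>L^3$ contribute $O(L^{-1/2})$ to each side. For $p\le L^3$, write
$t_p'=t_pe^{\theta_p}$. Then
\[
\theta_p=\frac\xi{aL}-\sigma\log p
+O(\varepsilon^2+\varepsilon p^{-3/2}\log p),
\qquad|\theta_p|\le\theta:=C\varepsilon\lambda.
\]
The sum of the $\theta_p\{t_p\}$ gives the linear terms of \eqref{Lam3}, up to
$O(L^{-1/4})$. It remains to bound the sum of
\[
r_p=f(t_p')-f(t_p)-\theta_p\{t_p\}
=\int_0^{\theta_p}\big(\{t_pe^v\}-\{t_p\}\big)\,dv.
\]
We always have $|r_p|\le\theta$. If $[t_pe^{-\theta},t_pe^\theta]$ contains no
integer, then $r_p\ll\theta^2t_p$.

Let $Z=L^{1/(\rho+1)}$. For $p>Z$ we have $t_p\ll Z$, and
$\sum_{p>Z}t_p\ll Z^2$. The number of primes $p>Z$ for which the above interval
contains an integer $j$ is
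\[
\ll\sum_{1\le j\ll Z}\big(1+\theta(L/j)^{1/\rho}\big)\ll Z+\theta Z^2.
\]
Hence $\sum_p|r_p|\ll\theta Z+\theta^2Z^2$. Since
$1/\rho+1/(\rho+1)-1=-0.055\dots$, this proves \eqref{Lam3}.

By \eqref{Lam1}--\eqref{Lam3},
\[
\Lambda(L;u,s)=\rho L-S_0+\frac12\log\frac{\pi aL}{4T(\rho)}+P(\xi,\sigma)
+O(L^{-1/20}),
\]
where, with $\sigma^*=-S_1/L$ and $\xi^*=a(S_2-2bS_1)$,
\[
P(\xi,\sigma)=-\frac{S_1(S_2-bS_1)}L+bL(\sigma-\sigma^*)^2
-\frac{(\xi-\xi^*)(\sigma-\sigma^*)}a.
\]
For the upper bound, use \eqref{upper} with $\sigma=\sigma^*$. This is allowed
because $u_N=aL+O(y)$ by Theorems \ref{thexp} and \ref{thgap}.

For the lower bound, use Lemma \ref{construct} with $\xi=\xi^*$. The value of
$s$ that it provides satisfies
$\ell'(s)-\ell'(\rho)\ll\varepsilon+L^{1/s-1}$. This gives first
$\sigma\ll L^{-1/3}$, and then $\sigma\ll\varepsilon$, as required.
\end{proof}

\subsection{A criterion for the Riemann hypothesis}

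Let $\nu$ run through the non-trivial zeros of $\zeta$, with multiplicity. Put
$\gamma=\Im\nu$, and let $\Theta$ be the supremum of $\Re\nu$.

\begin{lem}\label{numeric}
We have $-2\zeta(1/(2\rho))>1.74$. Under the Riemann hypothesis,
\[
|\zeta(\nu/\rho)|\le2.3\,|\gamma|^{1/2}\qquad\text{and}\qquad
\sum_\nu\frac{|\zeta(\nu/\rho)|}{|\nu|^2}<1.57.
\]
\end{lem}

\begin{proof}
Put $\sigma=1/(2\rho)=0.28924\dots$ For $\Re z>0$ and every integer $m\ge1$,
\[
\zeta(z)=\sum_{n\le m}n^{-z}-\frac{m^{-z}}2+\frac{m^{1-z}}{z-1}
+z\int_m^\infty\frac{1/2-\{v\}}{v^{z+1}}\,dv.
\]
For $z=\sigma$ and $m=1$, the integral lies in $[0,1/8]$. Hence
$-\zeta(\sigma)\ge\frac1{1-\sigma}-\frac12-\frac\sigma8>0.87$.

Let $w=\nu/\rho=\sigma+it$. Since $|\gamma|>14$, we have $|t|>8$. Take $z=1-w$
and $m=\lfloor|t|\rfloor$, so that $|z|\le1.13\,m$. Then
\[
|\zeta(1-w)|\le\left(\frac1\sigma+\frac18+\frac{1.13}{2(1-\sigma)}\right)
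m^\sigma\le4.4\,|t|^\sigma.
\]
For $|\Re w|\le1/2$, Rademacher \cite{Rad} proved that
\[
\left|\frac{\Gamma((1-w)/2)}{\Gamma(w/2)}\right|
\le\left(\frac{|1+w|}2\right)^{1/2-\Re w}.
\]
As $|1+w|/(2\pi)\le|t|/6$, the functional equation gives
\[
|\zeta(w)|\le4.4\cdot6^{\sigma-1/2}|t|^{1/2}\le3.02\,|t|^{1/2}
\le2.3\,|\gamma|^{1/2}.
\]

By Rosser \cite{Ros}, for $t\ge2$ the number $\mathcal N(t)$ of zeros with
$0<\gamma\le t$ differs from $\frac t{2\pi}\log\frac t{2\pi e}+\frac78$ by at
most $0.137\log t+0.443\log\log t+1.588$. So
$\mathcal N(t)\le\frac t{2\pi}\log\frac t{2\pi e}+\sqrt t$ for $t\ge14$, and
\[
\sum_\nu|\gamma|^{-3/2}=3\int_{14}^\infty\frac{\mathcal N(t)}{t^{5/2}}\,dt
\le\frac3{\pi\sqrt{14}}\left(2+\log\frac{14}{2\pi e}\right)+\frac3{14}<0.68.
\]
The lemma follows, since $2.3\times0.68<1.57$.
\end{proof}

\begin{theorem}\label{thRH}
Define $\Delta(x)$ by
\[
\log M(x)=\rho\log x+\int_{1/(3\rho)}^{1/\rho}\frac{\zeta(z)}{z^2}\,
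(a\log x)^z\,dz+\Delta(x),
\]
and recall that $y=(a\log x)^{1/\rho}$.
\begin{enumerate}
\item Unconditionally, $\Delta(x)\ll y\exp(-c\sqrt{\log y})$.
\item If the Riemann hypothesis is true, then
\[
\Delta(x)=\frac{\rho\sqrt y}{\log y}\left(-2\zeta\Big(\frac1{2\rho}\Big)
-\sum_\nu\frac{\zeta(\nu/\rho)}{\nu^2}\,y^{i\gamma}
+O\Big(\frac1{\log y}\Big)\right).
\]
For large $x$, $\Delta(x)$ is then positive and of exact order
$(\log x)^{1/(2\rho)}/\log\log x$.
\item If the Riemann hypothesis is false, then $\Delta(x)=\Omega_\pm(y^\theta)$
for every $\theta<\Theta$.
\end{enumerate}
In particular, the Riemann hypothesis holds if and only if $\Delta(x)>0$ for all
sufficiently large $x$.
\end{theorem}

\paragraph{Proof of point 1}
Define
\[
\cI g(y)=\rho\int_0^\infty\{(y/t)^\rho\}\,g(t)\,\frac{dt}t.
\]
The classical formula $\zeta(z)=-z\int_0^\infty\{v\}v^{-z-1}dv$, valid for
$0<\Re z<1$, shows that $\cI$ sends $t^w$ to $\kappa(w)y^w$, where
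\[
\kappa(w)=-\rho\,\zeta(w/\rho)/w\qquad(0<\Re w<\rho).
\]
Also $\cI$ sends the prime counting function $\pi(t)$ to
$\sum_pf((y/p)^\rho)$. This sum is $S_0+O(1)$, because $0\le f'(t)\le1/t$. Put
\[
R(t)=\pi(t)-\int_{1/3}^1t^w\,\frac{dw}w.
\]
Then $R(t)=\pi(t)-\li(t)+O(t^{1/3})$ for $t\ge2$, and $R(t)\ll t^{1/3}$ for
$t<2$. Since $y^2/L\ll y^{1/3}$, Lemma \ref{explicit} gives
\begin{equation}\label{DeltaR}
\Delta(x)=-\cI R(y)+O(y^{1/3}).
\end{equation}
Point 1 now follows from the prime number theorem and the bound
$\{(y/t)^\rho\}\le\min(1,(y/t)^\rho)$.

\paragraph{Proof of point 2}
Let $\psi$ be Chebyshev's function and $g(t)=\psi(t)-t-\sqrt t$. Under the
Riemann hypothesis we have, for $t,V\ge2$ (cf.\ \cite{MV}, Theorems 13.2 and
13.5),
\[
R(t)=\frac{g(t)}{\log t}+O\Big(\frac{\sqrt t}{\log^2t}\Big),\qquad
\int_V^{2V}|g(t)|\,\frac{dt}t\ll\sqrt V.
\]
Use $|1/\log t-1/\log y|=|\log(y/t)|/(\log t\log y)$ and sum over dyadic
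intervals. This gives
\[
\cI R(y)=\frac\rho{\log y}\int_2^\infty\{(y/t)^\rho\}\,g(t)\,\frac{dt}t
+O\Big(\frac{\sqrt y}{\log^2y}\Big).
\]
Insert the truncated explicit formula (\cite{MV}, Theorem 12.5)
\[
g(t)=-\sqrt t-\sum_{|\gamma|\le y}\frac{t^\nu}\nu
+O\Big(\frac{t\log^2(ty)}y+\log t\Big)\qquad(t\ge2).
\]
Its remainder contributes $O(\log^2y)$ to the integral. Extending the integral
of the other terms down to $t=0$ also costs $O(\log^2y)$. Thus
\[
\cI R(y)=-\frac1{\log y}\bigg(\kappa(1/2)\sqrt y
+\sum_{|\gamma|\le y}\frac{\kappa(\nu)}\nu\,y^\nu\bigg)
+O\Big(\frac{\sqrt y}{\log^2y}\Big).
\]
By Lemma \ref{numeric}, extending the sum to all zeros changes it by
$O(\log y)$. With \eqref{DeltaR}, this is the stated formula. By the same lemma,
the bracket in point 2 is bounded and exceeds $0.17+o(1)$.

\paragraph{Proof of point 3}
We may assume $1/2<\theta<\Theta$. Let
$E=\cI(R\,\mathbf 1_{[1,\infty)})=\cI R+O(1)$ and
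$\widehat R(w)=\int_1^\infty R(t)t^{-w-1}dt$. For $\Re w>1$,
\[
w\widehat R(w)=\sum_pp^{-w}-\log\frac{3w-1}{w-1}
=\log\big((w-1)\zeta(w)\big)+H(w),
\]
where $H$ is holomorphic for $\Re w>1/2$. For $1<\Re w<\rho$, Fubini's theorem
gives
\[
\int_0^\infty E(y)y^{-w-1}dy=\kappa(w)\widehat R(w).
\]
The part of this integral over $(0,1)$ is holomorphic for $\Re w<\rho$, since
$E(y)\ll y^\rho$.

Suppose that, for one choice of sign, $y^\theta\pm E(y)\ge0$ for all large $y$.
The function $\kappa\widehat R$ continues analytically along the real interval
$(1/2,\rho)$, on which $(w-1)\zeta(w)>0$. By Landau's theorem (\cite{MV}, Lemma
15.1), the integral $\int_1^\infty(y^\theta\pm E(y))y^{-w-1}dy$ converges for
$\Re w>\theta$. Hence $\widehat R$ is meromorphic in the strip
$\theta<\Re w<\rho$. Then
\[
(w\widehat R(w))'=\frac{\zeta'}\zeta(w)+\frac1{w-1}+H'(w)
\]
has only zero residues in this strip, being the derivative of a meromorphic
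function. But $\zeta$ has a zero in the strip, which is a contradiction. So
$E(y)=\Omega_\pm(y^\theta)$, and \eqref{DeltaR} completes the proof.
\hfill$\Box$

\begin{rem}
By point 1, repeated integration by parts gives an expansion of
$(\rho\log x-\log M(x))/y$ to any order in powers of $1/\log\log x$. Its first
term is $-\rho^2\zeta(1/\rho)/\log\log x$.
\end{rem}

\subsection{Open problems}

\begin{enumerate}
\item Let $A_0$ be the infimum of the numbers $A$ for which some continuous
function approximates $M(x)$ with relative error $O((\log\log x)^A/\log x)$.
Theorems \ref{thmain} and \ref{thopt} prove $2\le A_0\le7$, but do not
determine $A_0$. A heuristic count of the integers of small benefit suggests
$A_0=\rho+1$.
\item Is $Q(X)=(\log X)^{2+o(1)}$? Theorem \ref{thgap} proves only the lower
bound.
\end{enumerate}

\end{document}
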